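\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cS}{\mathcal{S}_{\delta,\gamma}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\title{\textbf{Minimax and adaptive detection of dependence\\ in a model of Poissonian interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\noindent\textbf{Abstract:}
In the Poissonian interactions model, $n$ parents uniform on $[0;T]$ produce children according to a reproduction intensity $h$, and these children are mixed with orphans. We determine, up to constants, the minimax separation rate for testing $h=0$ over intersections of Besov and weak Besov bodies. The result covers every regularity $\delta$, every sparsity $\gamma$, every ratio between $n$ and $T$, and a known or unknown orphan rate. For $T$ proportional to $n$, the upper bound of Sansonnet and Tuleau-Malot is shown to be sharp if and only if $\gamma>\max(2\delta,1/2)$. Elsewhere the rate is $\min(n^{-1/4},n^{-2\delta/(1+4\delta)})$. We also find the exact price of adaptation, which is at most a power of $\ln\ln\ln n$. The same rates hold under unknown self-excitation of the children when $n/T^2$ is small.
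\end{minipage}
\end{center}

\section{Introduction}

Two neurons recorded together produce two spike trains, and neuroscientists ask whether a spike of the first makes a spike of the second more likely at certain delays. A similar question arises for two motifs along a genome \cite{San}. Sansonnet and Tuleau-Malot \cite{ST} formalized it as follows. The parents $U_1,\dots,U_n$ are independent and uniform on $[0;T]$. Given the parents, each $U_i$ generates a Poisson process of children with intensity $h(\cdot-U_i)$, and an independent Poisson process of orphans with rate $\mu>0$ is added. One observes the parents and the superposition $N_c$, whose conditional intensity is
\begin{equation}\label{model}
x\longmapsto \mu+\sum_{i=1}^n h(x-U_i),\qquad x\in[-1;T+1].
\end{equation}
The genealogy is not observed. The function $h$ is bounded, supported in $]-1;1[$, and nonnegative since it is an intensity. The problem is to test $\mathcal H_0$: ``$h=0$''.

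The main theorem of \cite{ST} (Theorem 3 there) concerns alternatives in a Besov body of regularity $\delta$ and a weak Besov body of sparsity $\gamma$. It states that a wavelet thresholding test has $\mathbb L_2$ separation rate at most $C(\ln n/n)^{\gamma/(1+2\gamma)}$, provided that $T$ is proportional to $n$ and $2\delta>\gamma/(1+2\gamma)$. No lower bound is proved in model \eqref{model}. Instead, the rate is compared with the bounds of Fromont, Laurent and Reynaud-Bouret \cite{FLR} for the homogeneity of a single Poisson process. In that problem the rates $(\ln n/n)^{\gamma/(1+2\gamma)}$ and $n^{-2\delta/(1+4\delta)}$ appear on parts of the parameter range, and the adaptive test loses a power of $\ln\ln n$, as in Gaussian white noise \cite{Spo}. Related work treats permutation tests of independence from repeated trials \cite{ABFR,TLRT}, and estimation from unmatched parents and children \cite{San,HT}. We are not aware of an earlier determination of the minimax testing rate in model \eqref{model}.

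We prove that this rate is of order
\begin{equation}\label{rate}
r_{\delta,\gamma}(y)=\min\left\{(n\kappa)^{-\frac14},\ (n\kappa)^{-\frac{\delta}{1+2\delta}},\ \Big(\frac{y}{n^2\kappa}\Big)^{\frac{\delta}{1+4\delta}},\ \Big(\frac{\ln n}{n}\Big)^{\frac{\gamma}{1+2\gamma}}\right\}
\end{equation}
at $y=\ln(e\kappa)$, where
\begin{equation}\label{kappa}
\kappa=1+n/T^2\ \text{ if $\mu$ is unknown},\qquad \kappa=1+n/T\ \text{ if $\mu$ is known}.
\end{equation}
There is no restriction on $(\delta,\gamma)$ or on the ratio $n/T$. The optimal adaptive rate is \eqref{rate} at $y=\ln(e\kappa\ln\ln n)$. We also treat self-excitation of the children, an extension that \cite{ST} leaves open.

These rates differ from those of the homogeneity problem because $h\ge0$. The mass $\|h\|_1$ can be tested at a parametric rate, so an undetected alternative obeys an $\ell_1$ constraint at every resolution. This produces the term $(n\kappa)^{-1/4}$ and turns the iterated logarithm into a triple one.

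Several ingredients are borrowed. Our test combines coincidence counts, as in \cite{ABFR}, with a multiscale form of the higher criticism of Donoho and Jin \cite{DJ}, aggregated with weights as in \cite{FLR,ST}. The lower bounds use Ingster's second moment method with sparse priors \cite{Ing,Bar} and mixtures over resolutions \cite{Spo}. A triple logarithm, also caused by sparsity combined with a search over scales, was found by Liu, Gao and Samworth \cite{LGS} in changepoint detection. The work specific to \eqref{model} is to control the dependence between parent--child delays at every parent density.

Section 2 describes the test and Section 3 states the main results. Section 4 deals with self-excitation and Section 5 concludes. All proofs are in Section 6.

\section{Description of the testing procedure}

Throughout, $n\ge16$, $T\ge4$, and $\alpha,\beta\in\,]0;1[$ satisfy $\alpha+\beta<1$. We write $\P_h$, or $\P_{\mu,h}$, for the law of the observations. When $\mu$ is unknown, a test of level $\alpha$ must have this level under $\P_{\mu',0}$ for every $\mu'>0$. When $\mu$ is known, this is required for $\mu'=\mu$ only. With $\kappa$ given by \eqref{kappa}, we set
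\[
\nu=n/T,\qquad m=(n\kappa)^{-1/2},\qquad \ell=\ln(e\kappa),\qquad \ell^*=\ln(e\kappa\ln\ln n).
\]
For $j\ge0$, let $\mathcal K_j=\{-2^j,\dots,2^j-1\}$ and $I_{j,k}=[k2^{-j};(k+1)2^{-j}[$. To a function $h$ we attach its Haar detail coefficients $\beta_{j,k}$, $j\ge0$, $k\in\mathcal K_j$, and the quantities
\[
a=\|h\|_1,\qquad \theta_{j,k}=\sqrt{n2^j}\int_{I_{j,k}}h .
\]

\subsection{The single testing procedures}

Three tests detect the mass $a$.
\begin{itemize}
\item Let $B(u)=N_c([u-1;u+1])$, $S=\sum_{i}\big(B(U_i)-\frac1T\int_0^TB\big)$ and $V=\frac1T\int_0^TB^2$. The coincidence test $\Phi^{\rm co}$ rejects if $S>2\sqrt{nV/\alpha}$.
\item Let $N^{\rm in}=N_c([1;3])$ and $N^{\rm out}=N_c([-1;0]\cup[T;T+1])$. The edge test $\Phi^{\rm ed}$ rejects if $N^{\rm in}-N^{\rm out}>2\sqrt{(N^{\rm in}+N^{\rm out})/\alpha}$.
\item When $\mu$ is known, the test $\Phi^{\rm tot}$ rejects if $N_c([-1;T+1])>\mu(T+2)+2\sqrt{\mu(T+2)/\alpha}$.
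\end{itemize}

The other tests look for localized peaks. In each interval $[3v+1;3v+2[$, $0\le v<\lfloor T/3\rfloor$, we \emph{select} the first point of $N_c$, if there is one. The selected points $X_1,\dots,X_M$ lie in $[1;T-1]$ and are more than $2$ apart. Put
\[
N_{j,k}=\#\{(i,l):X_l-U_i\in I_{j,k}\},\qquad \pi_j=M2^{-j}/T\le 2^{-j}/3 .
\]
For fixed $j$, the sets $X_l-I_{j,k}$ are disjoint subsets of $[0;T]$. Hence, under $\mathcal H_0$ and given $N_c$, the counts $(N_{j,k})_{k\in\mathcal K_j}$ are multinomial, with $n$ trials and probability $\pi_j$ for each cell. For integers $t\ge1$, define
\[
q_{j,t}=n\pi_j+\sqrt{2n\pi_jt}+t,\qquad Z_{j,t}=\#\{k\in\mathcal K_j:N_{j,k}\ge q_{j,t}\}.
\]
The test $\Phi_{j,t}$ rejects if $Z_{j,t}>z_{j,t}$. Here $z_{j,t}$ is the $(1-u_{j,t})$-quantile of $Z_{j,t}$ under this multinomial law, and the level $u_{j,t}$ is chosen below.

\subsection{The multiple testing procedure}

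Weights $(w_j)_{j\ge0}$ are called admissible if $\sum_je^{-w_j}\le1$ and $w_j\le\ln(2(j+1)(j+2))$ for all $j$. Given such weights, we take
\[
u_{j,t}=\frac{\alpha e^{-w_j}}{4t(t+1)} .
\]
The test $\Phi_\alpha$ rejects as soon as one of the following does: $\Phi^{\rm co}$, $\Phi^{\rm ed}$, the $\Phi_{j,t}$ with $2^j\le n$ and $t\ge1$, and $\Phi^{\rm tot}$ when $\mu$ is known. Since $Z_{j,t}=0$ for $t>n$, finitely many tests are involved.

\section{Main theoretical results}

\subsection{Probability of first kind error}

\begin{prop}\label{level}
The test $\Phi_\alpha$ has level $\alpha$.
\end{prop}

\subsection{Probability of second kind error}

The next result describes the alternatives that may escape detection. It assumes no regularity.

\begin{thm}\label{power}
Let $0\le h\le R_\infty$ and let the weights be admissible. If $\P_h(\Phi_\alpha=0)>\beta$, then for every $j\ge0$
\[
\text{\rm(i)}\ a\le Cm,\qquad
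\text{\rm(ii)}\ \max_k\theta_{j,k}^2\le C(j+1),\qquad
\text{\rm(iii)}\ \sum_k\theta_{j,k}^2\le C\sqrt{\frac{2^j\ln(e\kappa(1+w_j))}{\kappa}},
\]
where $C$ depends only on $\alpha,\beta,\mu,R_\infty$.
\end{thm}

\subsection{Uniform separation rates}

Fix $R,R',R_\infty>0$. For $\delta,\gamma>0$, put $p=2/(1+2\gamma)$. Let $\cS$ be the set of functions $h$ supported in $]-1;1[$ such that $0\le h\le R_\infty$ and
\[
\sum_{k}\beta_{j,k}^2\le R^22^{-2j\delta}\ \text{ for all }j\ge0,\qquad
\sup_{s>0}\,s^p\,\#\{(j,k):|\beta_{j,k}|>s\}\le R'^p .
\]
This is the class $\mathcal B^\delta_{2,\infty}(R)\cap\mathcal W^*_p(R')$ of \cite{ST}, with the standing boundedness assumption of that paper made explicit. The separation rate of a test $\Phi$ and the minimax rate are
\[
\rho(\Phi,\cS)=\inf\Big\{\rho>0:\sup_{h\in\cS,\ \|h\|_2>\rho}\P_h(\Phi=0)\le\beta\Big\},\qquad
\underline\rho(\cS)=\inf_\Phi\rho(\Phi,\cS).
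\]
Infima over $\Phi$ run over all tests of level $\alpha$. In the next two theorems, the positive constants $c,C$ may depend on $\alpha,\beta,\mu,R,R',R_\infty$ and the indices of the classes, but not on $n$ or $T$.

\begin{thm}\label{minimax}
For all $\delta,\gamma>0$, $n\ge16$ and $T\ge4$, whether $\mu$ is known or unknown,
\[
c\,r_{\delta,\gamma}(\ell)\le\underline\rho(\cS)\le C\,r_{\delta,\gamma}(\ell).
\]
The upper bound is attained by $\Phi_\alpha$, with weights depending only on $\delta,n,\kappa$.
\end{thm}

Suppose that $\kappa$ is bounded. This covers the case of $T$ proportional to $n$ and, for unknown $\mu$, the whole range $n=O(T^2)$. Then
\[
\underline\rho(\cS)\asymp
\begin{cases}
(\ln n/n)^{\gamma/(1+2\gamma)}&\text{if }\gamma>\max(2\delta,1/2),\\
n^{-2\delta/(1+4\delta)}&\text{if }2\delta\ge\max(\gamma,1/2),\\
n^{-1/4}&\text{if }\max(2\delta,\gamma)\le1/2.
\end{cases}
\]
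In the first zone the rate of \cite{ST} is thus optimal, as that paper anticipated, and the condition $2\delta>\gamma/(1+2\gamma)$ can be dropped. When $\gamma<\max(2\delta,1/2)$, that rate is improved by a power of $n$. For example, at $\delta=\gamma=1/4$ we obtain $n^{-1/4}$ in place of $(\ln n/n)^{1/6}$.

Each of the four terms of \eqref{rate} is needed. If $\kappa=n^u$ with $0<u<1$ and $\gamma$ is small, the first term is the smallest for $\delta\le(1+u)/4$, the third for $(1+u)/4<\delta<1/(2u)$, and the second for larger $\delta$. For $\delta>1/(2u)$ the rate is faster than $n^{-1/2}$.

\begin{thm}\label{adapt}
Let $n\ge16$ and $T\ge4$, and let $\mu$ be known or unknown.
\begin{enumerate}
\item[(a)] With $w_j=\ln((j+1)(j+2))$, the test $\Phi_\alpha$ does not depend on $\delta,\gamma,R,R',R_\infty$, and
$\rho(\Phi_\alpha,\cS)\le C\,r_{\delta,\gamma}(\ell^*)$ for all $\delta,\gamma>0$.
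\item[(b)] For every $\gamma>0$ and $0<\delta_1<\delta_2$,
\[
\inf_\Phi\ \sup_{\delta\in[\delta_1;\delta_2]}\ \frac{\rho(\Phi,\cS)}{r_{\delta,\gamma}(\ell^*)}\ge c .
\]
\end{enumerate}
\end{thm}

For bounded $\kappa$ and $2\delta>\max(\gamma,1/2)$, the optimal adaptive rate is therefore
\[
\big(\sqrt{\ln\ln\ln n}\,/\,n\big)^{2\delta/(1+4\delta)} .
\]
Adaptation costs nothing if $2\delta<\max(\gamma,1/2)$, or if $\kappa\ge\ln\ln n$.

\section{Self-exciting children}

Suppose now that, given the parents, $N_c$ is a linear Hawkes process on $[-1;T+1]$ with intensity
\begin{equation}\label{hawkes}
\mu+\sum_{i=1}^nh(x-U_i)+\int_{[-1;x[}g(x-y)\,dN_c(y).
\end{equation}
The kernel $g\ge0$ satisfies $\|g\|_1\le\varrho<1$, and both $\mu$ and $g$ are unknown. Let $\Phi'_\alpha$ be $\Phi_\alpha$ without $\Phi^{\rm ed}$ and $\Phi^{\rm tot}$.

\begin{thm}\label{self}
The test $\Phi'_\alpha$ has level $\alpha$ whenever $N_c$ is independent of the parents. There is $c_0>0$, depending on $\alpha,\beta,\mu,R_\infty,\varrho$, with the following property. If $n\le c_0T^2$, then Theorems \ref{power}, \ref{minimax} and \ref{adapt} hold in model \eqref{hawkes} for $\Phi'_\alpha$, with $\kappa=1+n/T^2$ and constants depending also on $\varrho$. The lower bounds hold even for tests that know $g$.
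\end{thm}

In particular, for large $T$ proportional to $n$, self-excitation affects only the constants.

\section{Conclusion}

We have obtained the minimax and adaptive orders of the separation rate in model \eqref{model}, for all indices and all parent densities. The constants are not optimized. The tests $\Phi_{j,t}$ discard part of the children to obtain an exact null law, and we have not studied them numerically. Inhibition ($h$ of arbitrary sign), unbounded $h$, and self-excitation with $n>c_0T^2$ are not covered.

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n,T,j,t,h$, or on the small parameter $\eps$ of the lower bounds.

We use two facts on negative association (NA).
\begin{enumerate}
\item[(N1)] Multinomial vectors are NA. So are unions of independent NA families, and nondecreasing functions of disjoint parts of an NA family. NA variables have nonpositive covariances \cite{JP}.
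\item[(N2)] If $Y$ is a sum of independent or NA Bernoulli variables and $\E Y\le v$, then $\P(Y\ge\E Y+\sqrt{2vx}+x)\le e^{-x}$ for $x>0$. This is Bernstein's inequality, whose proof by the Laplace transform applies to NA variables \cite{DR}.
\end{enumerate}

The lemmas on power are proved directly in model \eqref{hawkes}, of which \eqref{model} is the case $g=0$. By the cluster representation \cite{HO}, each point $x$ of the process \eqref{model} is replaced by an independent cluster. This cluster consists of $x$ and of descendants lying to its right. Its size is the total progeny of a Poisson$(\|g\|_1)$ Galton--Watson tree, whose second moment is at most $\sigma^2:=(1-\varrho)^{-3}$. In model \eqref{model}, $\sigma=1$.

Let $\xi_0$ consist of the orphans and their descendants, and $\xi_i$ of the direct children of $U_i$ and their descendants. The pairs $(U_i,\xi_i)$ are i.i.d.\ and independent of $\xi_0$. The mean measures of $\xi_0$ and $\xi_i$ have densities at most $\sigma\mu$ and $\sigma a/T$ respectively. Since $a\le2R_\infty$, we also have $\E|\xi_i|^2\le\sigma^2a(1+a)\le Ca$ for $i\ge1$.

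\subsection{Proof of Proposition \ref{level}}

Work under $\mathcal H_0$. Given $N_c$, the variable $S$ is centered with variance at most $nV$. Given $N^{\rm in}+N^{\rm out}$, the difference $N^{\rm in}-N^{\rm out}$ is a sum of that many independent symmetric signs. The total count is Poisson with mean $\mu(T+2)$. By Chebyshev's inequality, each of the first three tests has level $\alpha/4$. Finally, $\Phi_{j,t}$ has level $u_{j,t}$, and $\sum_{j,t}u_{j,t}\le\alpha/4$.

\subsection{Proof of Theorem \ref{power}}

The following two lemmas are proved in Section \ref{lemmas}.

\begin{lem}\label{mass}
There is $C$ such that the probability of accepting is at most $\beta$:
\begin{enumerate}
\item[(a)] for $\Phi^{\rm co}$, if $T\ge4\sigma$ and $\sqrt n\,a\ge C(1+\nu a)$;
\item[(b)] for $\Phi^{\rm ed}$, if $g=0$ and $\nu a\ge C$;
\item[(c)] for $\Phi^{\rm tot}$, if $g=0$ and $na\ge C\sqrt T$.
\end{enumerate}
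\end{lem}

\begin{lem}\label{peaks}
Assume that $(\sqrt n+\nu)a\le A$, and put $\omega=\ln(1/u_{j,t})$. There are $C_0,C_1$, depending on $A,\beta,\mu,R_\infty,\sigma$, with the following property. Let $\mathcal A_{j,t}=\{k:\theta_{j,k}\ge C_0\sqrt t\}$. Then $\P_h(\Phi_{j,t}=0)\le\beta$ in each of the two cases:
\begin{enumerate}
\item[(a)] $\mathcal A_{j,t}\neq\emptyset$ and $2^{j+1}e^{-t}\le u_{j,t}$;
\item[(b)] $|\mathcal A_{j,t}|\ge C_1\big(\sqrt{2^je^{-t}\omega}+\omega\big)$.
\end{enumerate}
\end{lem}

Assume that $\P_h(\Phi_\alpha=0)>\beta$. Then every single test accepts with probability larger than $\beta$. Lemma \ref{mass} gives $\nu a\le C$, and then $\sqrt n\,a\le C$. When $\mu$ is known, it also gives $na\le C\sqrt T$. This proves (i) and the assumption of Lemma \ref{peaks}. Moreover,
\begin{equation}\label{l1}
\sum_k\theta_{j,k}=\sqrt{n2^j}\,a\le C\sqrt{2^j/\kappa},\qquad \theta_{j,k}\le R_\infty\sqrt{n2^{-j}} .
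\end{equation}
If $2^j>n$, then (ii) and (iii) follow from \eqref{l1}. So let $2^j\le n$.

Let $t_j$ be the least $t$ such that $2^{j+1}e^{-t}\le u_{j,t}$. Admissibility gives $t_j\le C(j+1)$. By Lemma \ref{peaks}(a), $\mathcal A_{j,t_j}$ is empty, which proves (ii).

If $\kappa>2^{j/2}$, then $j+1\le C\ln(e\kappa)$, and (iii) follows from (ii) and \eqref{l1}. Otherwise, put $t_0=\lceil2\ln(e\kappa(1+w_j))\rceil$. Since $\omega\le C(1+w_j)t$, Lemma \ref{peaks}(b) yields
\begin{align*}
\sum_k\theta_{j,k}^2&\le C_0\sqrt{t_0}\sum_k\theta_{j,k}+C_0^2\sum_{t_0\le t<t_j}(t+1)|\mathcal A_{j,t}|\\
&\le C\sqrt{t_02^j/\kappa}+C\sqrt{2^j(1+w_j)}\,e^{-t_0/4}+C(j+1)^4 .
\end{align*}
The second term is at most $C\sqrt{2^j/\kappa}$ by the choice of $t_0$. So is the third, because $\sqrt{2^j/\kappa}\ge2^{j/4}$. This proves (iii).

\subsection{Proof of Theorem \ref{minimax}}

In terms of $m$, the square of \eqref{rate} is
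\begin{equation}\label{sq}
r_{\delta,\gamma}(y)^2=\min\Big\{m,\ m^{\frac{4\delta}{1+2\delta}},\ \big(m\sqrt{y/n}\big)^{\frac{4\delta}{1+4\delta}},\ (\ln n/n)^{1-p/2}\Big\}.
\end{equation}

\subsubsection{Upper bound}\label{upper}

Let $h\in\cS$ satisfy $\P_h(\Phi_\alpha=0)>\beta$. We bound $\|h\|_2^2$ by a multiple of each term of \eqref{sq}, using Theorem \ref{power}. Let $h_j$ be the projection of $h$ on the functions that are constant on each $I_{j,k}$. Then
\[
\|h_j\|_2^2=\frac1n\sum_k\theta_{j,k}^2\le2^ja^2,\qquad \|h-h_j\|_2^2\le C2^{-2j\delta}.
\]

For the first term, $\|h\|_2^2\le R_\infty a\le Cm$. For the second, $\|h\|_2^2\le C(2^jm^2+2^{-2j\delta})$, and we take $2^j\asymp m^{-2/(1+2\delta)}$.

For the third, (iii) gives
\[
\|h\|_2^2\le C\Big(m\sqrt{2^j\ln(e\kappa(1+w_j))/n}+2^{-2j\delta}\Big).
\]
For $y\in\{\ell,\ell^*\}$, let $j(y)$ be the least integer $j$ with $2^j\ge(m\sqrt{y/n})^{-2/(1+4\delta)}$. It satisfies $0\le j(y)\le C\ln n$. We obtain the third term of \eqref{sq} provided that
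\begin{equation}\label{wcond}
\ln\big(e\kappa(1+w_{j(y)})\big)\le Cy .
\end{equation}
For $y=\ell$, this holds with the admissible weights $e^{-w_j}=\frac12\1_{j=j(\ell)}+\frac1{2(j+1)(j+2)}$.

For the fourth term, note that $|\beta_{j,k}|\le\theta_{j,k}/\sqrt n$. Using (ii) for $2^j\le n$ and \eqref{l1} for $2^j>n$, all these coefficients are at most $s_0=C\sqrt{\ln n/n}$. Hence
\[
\|h\|_2^2\le\|h_0\|_2^2+\int_0^{s_0}2s\,(R'/s)^p\,ds\le \frac Cn+Cs_0^{2-p}\le C(\ln n/n)^{1-p/2}.
\]

\subsubsection{Lower bound}

Let $j\ge1$, let $G\le2^{j-1}$ be a power of $2$, and let $\eta>0$. Cut $[0;1/2[$ into $G$ equal blocks, and choose one cell $I_{j,k}$ in each block, uniformly and independently. Let $\Pi(j,G,\eta)$ be the law of $\eta$ times the indicator of the union of the chosen cells. Under this prior,
\[
\|h\|_1=a=\eta G2^{-j},\qquad \|h\|_2^2=a\eta .
\]
The next two lemmas are also proved in Section \ref{lemmas}.

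\begin{lem}\label{member}
Let $0<\delta\le\delta_2$. There is $\eps_0>0$, depending only on $\delta_2,\gamma,R,R',R_\infty$, such that $\Pi(j,G,\eta)$ is carried by $\cS$ whenever $\eps\le\eps_0$ and
\[
\eta\le\eps,\qquad a\eta\le\eps^2(2^j/4)^{-2\delta},\qquad G(\eta2^{-j/2})^p\le\eps^p .
\]
\end{lem}

\begin{lem}\label{mix}
Let $0<\eps<1$. Let $\Pi_l=\Pi(j_l,G_l,\eta_l)$, $1\le l\le L$, have heights $\eta_l\le1$ and a common mass $a\le\eps m$. Put $\tau_{ll'}=n\eta_l\eta_{l'}2^{-\max(j_l,j_{l'})}$. Then every test $\Phi$ of level $\alpha$ satisfies
\[
\frac1L\sum_l\int\P_h(\Phi=0)\,d\Pi_l(h)\ge1-\alpha-C\sqrt{\eps+\chi},
\]
where $C$ depends only on $\mu$ and
\[
\chi=\frac1{L^2}\sum_{l,l'}\Big[\exp\big(C(na^2+a)e^{C\tau_{ll'}}\big)-1\Big].
\]
\end{lem}

Let $s=r_{\delta,\gamma}(\ell)^2\le1$ and $\gamma_0=\max(2\delta,1/2)$. Set $\vartheta=\ell$ if $\gamma\le\gamma_0$, and $\vartheta=\ln(e(1+n))$ otherwise. In both cases $\vartheta\ge\ell$. Define $b>0$, $D\ge1$ and $a_0$ by
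\[
b^2=\min(s,\vartheta/n),\qquad D=\min(s^{-1/(2\delta)},b^{-2}),\qquad
a_0=\frac{s}{b\sqrt D}=\max\Big(s,\frac{s^{1+1/(4\delta)}}b\Big).
\]
We claim that
\begin{equation}\label{claims}
a_0\le m,\qquad s\le b^{2-p},\qquad na_0^2+a_0\le Ce^{-c\vartheta}.
\end{equation}

For the first claim, $s\le m$ by \eqref{sq}. The bound $s^{1+1/(4\delta)}\le mb$ follows from the second term of \eqref{sq} if $b^2=s$, and from the third if $b^2=\vartheta/n$.

The second claim is clear if $b^2=s$, so it suffices to show that $s\le(\vartheta/n)^{2\gamma/(1+2\gamma)}$. For $\gamma>\gamma_0$, this follows from the fourth term of \eqref{sq}. For $\gamma\le\gamma_0$, we use $\ell\le\kappa$ and the first and third terms to get $s\le n^{-2\gamma_0/(1+2\gamma_0)}\le n^{-2\gamma/(1+2\gamma)}$.

For the third claim, if $\gamma\le\gamma_0$, then $na_0^2+a_0\le2\kappa^{-1/2}=2e^{(1-\vartheta)/2}$. If $\gamma>\gamma_0$, the fourth term of \eqref{sq} gives $s\le Cn^{-1/2-c}$ and $s^{1+1/(4\delta)}\le Cn^{-1-c}$. If $b^2=\vartheta/n$, this yields $a_0\le Cn^{-1/2-c}$. The same bound holds if $b^2=s\le\vartheta/n$, since then $a_0=\max(s,s^{1/2+1/(4\delta)})$. This proves \eqref{claims}.

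Now choose a power of two $G\in\,]s/(2b^2);s/b^2]$, an integer $j$ with $2D\le2^j<4D$, and $\eta=\eps b\sqrt D\le\eps$. If $b^2=s$, then $G=1$. Otherwise $b\ge m$, so that $G\le a_0\sqrt D/b\le\sqrt D$. In both cases $G\le2^{j-1}$. The prior $\Pi(j,G,\eta)$ satisfies
\[
a\le\eps a_0,\qquad \frac{\eps^2s}8\le a\eta\le\eps^2s\le\eps^2D^{-2\delta},\qquad
G(\eta2^{-j/2})^p\le\eps^psb^{p-2}\le\eps^p,\qquad n\eta^22^{-j}\le\eps^2\vartheta .
\]
For small $\eps$, it is carried by $\cS$ by Lemma \ref{member}. Apply Lemma \ref{mix} with $L=1$. By \eqref{claims},
\[
(na^2+a)e^{C\tau_{11}}\le C\eps\, e^{-c\vartheta+C\eps^2\vartheta}\le C\eps
\]
for small $\eps$, so $\chi\le C\eps$. Fix $\eps$ so small that $1-\alpha-C\sqrt{\eps}>\beta$. Then every test of level $\alpha$ accepts with probability larger than $\beta$ under some $h\in\cS$ with $\|h\|_2^2\ge\eps^2s/8$. This is the lower bound.

\subsection{Proof of Theorem \ref{adapt}}

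For (a), the weights are admissible and $1+w_{j(\ell^*)}\le C\ln\ln n$. So \eqref{wcond} holds with $y=\ell^*$, and Section \ref{upper} applies.

For (b), we first remove the cases covered by Theorem \ref{minimax}. If $n$ is bounded or $\kappa\ge\ln\ln n$, then $\ell^*\le C\ell$ and that theorem suffices. So assume that $n$ is large and $\kappa<\ln\ln n$. Put $\bar\gamma=\max(\gamma,1/2)$. If $2\delta_1<\bar\gamma$, then at $\delta=\delta_1$ the third term of \eqref{rate} exceeds the smaller of the first and fourth, for both $y=\ell$ and $y=\ell^*$. Thus $r_{\delta_1,\gamma}(\ell^*)=r_{\delta_1,\gamma}(\ell)$, and Theorem \ref{minimax} suffices again. Otherwise we shrink the interval so that $2\delta_1>\bar\gamma$.

Let $b=\sqrt{\ell^*/n}$ and $D(\delta)=(mb)^{-2/(1+4\delta)}$. We have $mb=n^{-1+o(1)}$ and $\delta_1>1/4$. Therefore $n^c\le D(\delta)\le n^{1-c}$ on $[\delta_1;\delta_2]$, and $\log_2D(\delta)$ covers an interval of length at least $c\ln n$. With $L=\lfloor\sqrt{\ln n}\rfloor$, we can choose $\delta^{(1)},\dots,\delta^{(L)}$ in $[\delta_1;\delta_2]$ such that $D(\delta^{(l)})=2^{j_l}$, where the $j_l$ are integers at mutual distance at least $c\sqrt{\ln n}$.

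Let $G_l$ be the power of two in $[m2^{j_l/2}/b;\,2m2^{j_l/2}/b[$, and let $\eta_l=\eps m2^{j_l}/G_l$. For large $n$, we have $1\le G_l\le2^{j_l-1}$ and $\eta_l\le\eps b2^{j_l/2}\le\eps$. All the priors $\Pi(j_l,G_l,\eta_l)$ have mass $a=\eps m$. Set
\[
s_l=mb2^{j_l/2}=2^{-2j_l\delta^{(l)}}=(mb)^{4\delta^{(l)}/(1+4\delta^{(l)})}\ge r_{\delta^{(l)},\gamma}(\ell^*)^2 .
\]
Then $\eps^2s_l/2\le a\eta_l\le\eps^2s_l$. Since $2\delta_1>\gamma$, for large $n$ we also have
\[
G_l(\eta_l2^{-j_l/2})^p\le2\eps^ps_lb^{p-2}\le\eps^p .
\]
By Lemma \ref{member}, the $l$th prior is carried by $\mathcal S_{\delta^{(l)},\gamma}$ for small $\eps$.

It remains to bound $\chi$. We have $na^2+a\le2\eps$ and $\tau_{ll'}\le\eps^2\ell^*2^{-|j_l-j_{l'}|/2}$. For $l\neq l'$ and large $n$, this gives $\tau_{ll'}\le1$. For small $\eps$,
\[
e^{C\tau_{ll}}\le\big(e(\ln\ln n)^2\big)^{C\eps^2}\le e\sqrt{\ln\ln n}.
\]
Hence $\chi\le C\eps+L^{-1}\exp(C\sqrt{\ln\ln n})=C\eps+o(1)$. Fix $\eps$ small and let $n$ be large. By Lemma \ref{mix}, for every test $\Phi$ of level $\alpha$ there is an $l$ such that $\rho(\Phi,\mathcal S_{\delta^{(l)},\gamma})^2\ge\eps^2s_l/2$. This proves (b).

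\subsection{Proof of Theorem \ref{self}}

The levels of $\Phi^{\rm co}$ and $\Phi_{j,t}$ were computed given $N_c$, using only that the parents are then independent and uniform. This proves the first assertion.

Let $C$ be the constant of Lemma \ref{mass}(a), and take $c_0=\min(\sigma^{-2},(2C)^{-2})$. If $16\le n\le c_0T^2$, then $T\ge4\sigma$, $\nu\le\sqrt{c_0n}$ and $\kappa\le2$. If $\P_h(\Phi'_\alpha=0)>\beta$, the lemma gives $\sqrt n\,a\le C+\sqrt n\,a/2$. So (i) and the assumption of Lemma \ref{peaks} hold. The rest of the proof of Theorem \ref{power}, and the upper bounds deduced from it, are unchanged.

For fixed $g$, data from \eqref{hawkes} are obtained from data from \eqref{model} by adding clusters. The law of this operation does not depend on $(\mu,h)$. A test in \eqref{hawkes} thus defines a randomized test in \eqref{model} with the same errors. The proof of Lemma \ref{mix} applies to randomized tests, so the lower bounds follow.

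\subsection{Proof of the lemmas}\label{lemmas}

\subsubsection{Proof of Lemma \ref{mass}}

(a) For $0\le i\le n$, let $B_i(u)=\xi_i([u-1;u+1])$ and $f_i=B_i-\frac1T\int_0^TB_i$. We have $\E B(u)\le2\sigma(\mu+\nu a)$. The variance formula for Poisson cluster processes gives $\var B_0(u)\le2\mu\sigma^2$. For $i\ge1$, we have $\E\int B_i^2\le2\E|\xi_i|^2\le Ca$. The $B_i$ are independent, so
\[
\E V\le C(1+\nu a)^2 .
\]

Write $S=S_1+S_2$, with $S_1=\sum_{i\ge1}f_i(U_i)$ and $S_2=\sum_{i\ge1}f_{-i}(U_i)$, where $f_{-i}=\sum_{i'\ne i}f_{i'}$ includes $i'=0$. The terms of $S_1$ are i.i.d., with second moment at most $\E|\xi_i|^2\le C$. All the direct children of $U_i$ are counted in $B_i(U_i)$, so each term has mean at least $a-2\sigma a/T\ge a/2$.

The function $f_{-i}$ is independent of $U_i$, has zero integral on $[0;T]$, and satisfies $\E f_{-i}(U_i)^2\le\E V$. For $i\ne l$, expand $f_{-i}(U_i)f_{-l}(U_l)$. Every product except $f_l(U_i)f_i(U_l)$ has mean zero, as one sees by integrating over $U_i$ or $U_l$. Therefore
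\[
\E[f_{-i}(U_i)f_{-l}(U_l)]=\E[f_l(U_i)f_i(U_l)]\le\E B_l(U_i)^2\le Ca/T,
\]
and $\E S_2^2\le Cn(1+\nu a)^2$. By the Chebyshev and Markov inequalities, with probability at least $1-\beta$,
\[
S\ge na/2-C\sqrt n(1+\nu a)\quad\text{and}\quad V\le C(1+\nu a)^2 .
\]
This proves (a).

(b) We have $\E N^{\rm in}=2\mu+2\nu a$ and $\E N^{\rm out}=2\mu+\nu\int|y|h(y)\,dy\le2\mu+\nu a$. Given $U_i$, the number of its children in the two counting regions is Poisson. Its parameter is at most $a$ and has mean at most $4a/T$. Hence $\var(N^{\rm in}-N^{\rm out})\le4\mu+4\nu a(1+a)$. With probability at least $1-\beta$, the difference exceeds $\nu a-C\sqrt{1+\nu a}$ and the sum is at most $C(1+\nu a)$. This proves (b).

(c) The total count is Poisson with mean $\mu(T+2)+na$, and Chebyshev's inequality applies.

\subsubsection{Proof of Lemma \ref{peaks}}

Write $\mathcal A=\mathcal A_{j,t}$, $q=q_{j,t}$, $d=2^{j+1}$ and $\lambda=n2^{-j}$. Below, $c$ and $C$ do not depend on $C_0$ or $C_1$. In both cases $\mathcal A$ is nonempty. From $\theta_{j,k}\le R_\infty\sqrt\lambda$ and $n\int_{I_{j,k}}h=\theta_{j,k}\sqrt\lambda$, we get
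\[
n\ge\lambda\ge C_0^2t/R_\infty^2,\qquad na\ge C_0^2/R_\infty .
\]
Taking $C_0$ large, we may therefore assume that $t\le\lambda$, and that $n$ and $na$ exceed any given constant.

\emph{Step 1: counting families.} Let $F$ be the number of parents with at least one direct child. Call a direct child an \emph{only child} if its parent has no other direct child. Let $F'$ be the number of selected points that are only children. We show that, with probability at least $1-\beta/2$,
\begin{equation}\label{event}
F\le Cna\qquad\text{and}\qquad F'\ge cna .
\end{equation}
Since $\E F\le na$, we have $F\le8na/\beta$ except with probability $\beta/8$.

Fix $\zeta\in\,]0;1]$ such that $\sigma(\mu+A)\zeta\le\beta/32$. The number of only children in $\bigcup_v[3v+1;3v+1+\zeta[$ is binomial with mean
\[
\bar F=nae^{-a}\zeta\lfloor T/3\rfloor/T\ge cna .
\]
It is at least $\bar F/2$, except with probability $4/\bar F\le\beta/8$. Such a child is selected unless a point of another family precedes it in its interval. Given its own family, this has probability at most $\sigma(\mu+\nu a)\zeta\le\beta/32$. By Markov's inequality, at most $\bar F/4$ of these children are not selected, except with probability $\beta/8$. This proves \eqref{event}. On this event, we also have $F\le C\sqrt n\le n/2$.

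\emph{Step 2: two independent multinomial vectors.} Condition on $\xi_0,\dots,\xi_n$ with their genealogies, but not on the positions $U_i$. This fixes $N_c$, $F$, $F'$, $q$ and $z_{j,t}$. We work under this conditional law, on the event \eqref{event}.

The $U_i$ remain independent. The $n-F$ childless parents are uniform on $[0;T]$. If $x\in[1;T-1]$ is the only child of $U_i$, then $x-U_i$ has density proportional to $h(y)\1_{[0;T]}(x-y)$, that is, density $h/a$. Consequently,
\[
N_{j,k}\ge N_k^-+N_k^+,
\]
where $N^-$ and $N^+$ are independent multinomial vectors. The first has $n-F$ trials and cell probabilities $\pi_j$. The second has $F'$ trials and cell probabilities $a^{-1}\int_{I_{j,k}}h$.

For $k\in\mathcal A$, we have $s_k:=\E N_k^+\ge cC_0\sqrt{\lambda t}$. On the other hand,
\[
q-\E N_k^-=F\pi_j+\sqrt{2n\pi_jt}+t\le C\sqrt{\lambda t}.
\]
For large $C_0$, this is at most $s_k/2$, and Chebyshev's inequality gives
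\begin{equation}\label{cell}
\P(N_k^-+N_k^+<q)\le4(\lambda+s_k)/s_k^2\le\min(\beta/2,1/10).
\end{equation}
In case (a), (N2) and a union bound show that $Z_{j,t}\ge1$ has probability at most $de^{-t}\le u_{j,t}$ under the null multinomial law. So $z_{j,t}=0$, and \eqref{cell} together with Step 1 proves the lemma in this case.

\emph{Step 3: case (b).} The cells outside $\mathcal A$ have lost $F$ trials compared with the null law, and we must bound this loss. Let $Y_N$ be binomial with parameters $(N,\pi_j)$, and put $P_N=\P(Y_N\ge q)$. By (N2), $P_N\le P_n\le e^{-t}$ for $N\le n$. Conditioning on one trial, and then applying the Cauchy--Schwarz inequality, gives
\[
P_N-P_{N-1}=\frac{\E[(Y_N-N\pi_j)\1_{Y_N\ge q}]}{N(1-\pi_j)}\le\sqrt{\frac{\pi_jP_N}{N(1-\pi_j)}} .
\]
Summing over $n-F<N\le n$ and using $F\le C\sqrt n\le n/2$, we obtain $d(P_n-P_{n-F})\le C\sqrt{de^{-t}}$.

Now let
\[
Z'=\sum_{k\in\mathcal A}\1_{N_k^-+N_k^+\ge q}+\sum_{k\notin\mathcal A}\1_{N_k^-\ge q}\le Z_{j,t}.
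\]
By \eqref{cell} and $P_{n-F}\le e^{-1}$,
\[
\E Z'\ge dP_{n-F}+|\mathcal A|/2\ge dP_n+|\mathcal A|/2-C\sqrt{de^{-t}} .
\]
By (N1), $\var Z'\le|\mathcal A|+de^{-t}$. Applying (N1) and (N2) to the null law gives $z_{j,t}\le dP_n+\sqrt{2de^{-t}\omega}+\omega$. Since $\omega\ge1$, for large $C_1$ we get $\E Z'-z_{j,t}\ge|\mathcal A|/4$ and
\[
\P(Z'\le z_{j,t})\le16(|\mathcal A|+de^{-t})/|\mathcal A|^2\le\beta/2 .
\]
Together with Step 1, this completes the proof.

\subsubsection{Proof of Lemma \ref{member}}

For small $\eps$, we have $0\le h\le R_\infty$. The coefficients at levels $i\ge j$ vanish. For $i<j$,
\[
\sum_k\beta_{i,k}^2\le a\eta\le\eps^24^{2\delta_2}2^{-2i\delta},
\]
which gives the Besov condition for small $\eps$.

At level $0$ there is one nonzero coefficient, of modulus $a\le\eps$. Let $1\le i<j$. If $2^{-i}$ exceeds the length of a block, the coefficients of level $i$ vanish, because all blocks carry the same mass. Otherwise exactly $G$ of them are nonzero, each of modulus $\eta2^{i/2-j}$. Hence
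\[
\sum_{i,k}|\beta_{i,k}|^p\le a^p+CG(\eta2^{-j/2})^p\le C\eps^p,
\]
which implies the weak Besov condition for small $\eps$.

\subsubsection{Proof of Lemma \ref{mix}}

Since $n\kappa\ge n+\nu^2$, we have $na^2\le\eps^2$ and $\nu a\le\eps$. We compare the mixture with the null law $\P_{\mu_0,0}$, where $\mu_0=\mu+\nu a$. Expectation under this law is written $\E_0$.

If $\mu$ is unknown, then $\P_{\mu_0,0}(\Phi=1)\le\alpha$. If $\mu$ is known, then $T\nu^2a^2\le\eps^2$. The $\chi^2$ divergence of $\P_{\mu_0,0}$ from $\P_{\mu,0}$ is then $\exp((T+2)\nu^2a^2/\mu)-1\le C\eps^2$, so $\P_{\mu_0,0}(\Phi=1)\le\alpha+C\eps$.

Let $\mathcal L_h=d\P_{\mu,h}/d\P_{\mu_0,0}$, $\mathcal L_l=\int\mathcal L_h\,d\Pi_l(h)$ and $\mathcal L=L^{-1}\sum_l\mathcal L_l$. It suffices to prove that
\begin{equation}\label{tv}
\E_0|\mathcal L-1|\le C\sqrt{\eps+\chi}.
\end{equation}

\emph{Step 1: second moment given the parents.} Let $H=\sum_ih(\cdot-U_i)$, and define $H'$ from $h'$ in the same way. The Poisson likelihood formula gives
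\[
\mu_0\ln\E_0[\mathcal L_h\mathcal L_{h'}\mid U]=\int_{-1}^{T+1}(H-\nu a)(H'-\nu a)=\int HH'-n\nu a^2+2\nu^2a^2 .
\]
Moreover,
\[
\int HH'=n\langle h,h'\rangle+\sum_{i\ne i'}\int h(x)h'(x+U_i-U_{i'})\,dx .
\]
The last sum has mean at most $n\nu a^2$, since $U_i-U_{i'}$ has density at most $1/T$. Let $W(h,h')$ be this sum minus its mean. It is a symmetric bilinear form, and
\begin{equation}\label{second}
\E_0[\mathcal L_h\mathcal L_{h'}\mid U]\le\exp\Big(\big[n\langle h,h'\rangle+W(h,h')+2\eps^2\big]/\mu_0\Big).
\end{equation}

\emph{Step 2: a good event for the parents.} For $j\ge1$ and $|z|\le1/2$, let $\Delta_j(z)$ be the number of pairs $i\ne i'$ with $U_i-U_{i'}\in[z;z+2^{-j}[$, minus its mean. This is a centered $U$-statistic, whose symmetric kernel has second moment at most $4\cdot2^{-j}/T$. The conditional mean of the kernel, given one argument, lies in $[0;2^{1-j}/T]$ and is constant on $[1;T-1]$. Its variance is therefore at most $8\cdot4^{-j}/T^3$. Hoeffding's variance formula gives
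\[
\E\Delta_j(z)^2\le\bar Q_j:=8\big(n\nu2^{-j}+\nu^34^{-j}\big).
\]
Put $Q_j=\int_{-1/2}^{1/2}\Delta_j^2$. The event $E_j=\{Q_1\le\bar Q_1/\eps,\ Q_j\le\bar Q_j/\eps\}$ has probability at least $1-2\eps$.

Let $I=[z_I;z_I+2^{-j}[$ be a cell of level $j$ in $[0;1/2[$. Let $h\ge0$ have mass $a$, be supported in $[0;1/2]$, and be constant on each cell of level $j$. Then $W(h,\1_I)=\int h(x)\Delta_j(z_I-x)\,dx$, and
\begin{equation}\label{W}
W(h,\1_I)^2\le\|h\|_2^2Q_j,\qquad W(h,\1_{[0;1/2[})^2\le\|h\|_2^2Q_1,\qquad \sum_IW(h,\1_I)^2\le a^22^jQ_j .
\end{equation}
The first two bounds follow from the Cauchy--Schwarz inequality. For the third, we use $W(h,\1_I)^2\le a\int h(x)\Delta_j(z_I-x)^2dx$. For each fixed cell $I'$, the sets $z_I-I'$ are disjoint, and the values of $h$ on the cells sum to $a2^j$.

\emph{Step 3: averaging over the finer prior.} Let $j_l\le j_{l'}$, and write $j=j_{l'}$, $\eta=\eta_l$, $\eta'=\eta_{l'}$ and $\tau=\tau_{ll'}=n\eta\eta'2^{-j}$. Note that $\eta'2^{-j}\le a$. Fix $h$ in the support of $\Pi_l$, so that $\|h\|_2^2=a\eta$, and work on $E_j$. For each cell $I$ of level $j$ in $[0;1/2[$, put
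\[
y_I=\frac{\eta'}{\mu_0}\Big(n\int_Ih+W(h,\1_I)\Big).
\]
Under $\Pi_{l'}$, the blocks are independent and each cell is chosen with probability $2a/\eta'$. Using $\ln(1+y)\le y$, we obtain
\begin{equation}\label{avg}
\ln\int e^{[n\langle h,h'\rangle+W(h,h')]/\mu_0}\,d\Pi_{l'}(h')\le\frac{2a}{\eta'}\sum_I(e^{y_I}-1)\le\frac{2a}{\eta'}\sum_I\big(y_I+y_I^2e^{|y_I|}\big).
\end{equation}
We bound the right side using \eqref{W}. The linear part is
\[
\frac{2a}{\mu_0}\big(na+W(h,\1_{[0;1/2[})\big)\le C\Big(\eps^2+\sqrt{a^3\bar Q_1/\eps}\Big)\le C\eps,
\]
because $a^3\bar Q_1\le4\big(na^2\cdot\nu a+(\nu a)^3\big)\le8\eps^3$. Next, $n\eta'\int_Ih\le\tau$, and
\[
\eta'^2W(h,\1_I)^2\le\eta'^2a\eta\bar Q_j/\eps\le\frac8\eps\big(\nu a\,\tau+(\nu a)^3\big)\le8(\tau+1).
\]
Hence $|y_I|\le C(1+\tau)$. Finally, $\sum_I(\int_Ih)^2=a\eta2^{-j}$, so that
\begin{align*}
\frac{2a}{\eta'}\sum_Iy_I^2&\le C\big(na^2\tau+a^3\eta'2^j\bar Q_j/\eps\big)\\
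&\le C\Big(na^2\tau+\frac{na^2\cdot\nu a+a(\nu a)^3}\eps\Big)\le C(na^2+a)(1+\tau).
\end{align*}
Insert these bounds in \eqref{avg} and \eqref{second}, and integrate over $h$. On $E_{j_{l'}}$, we get
\[
\E_0[\mathcal L_l\mathcal L_{l'}\mid U]\le\exp\big(C\eps+C(na^2+a)e^{C\tau_{ll'}}\big).
\]

\emph{Step 4: conclusion.} Let $\tilde{\mathcal L}=L^{-1}\sum_l\1_{E_{j_l}}\mathcal L_l\le\mathcal L$. Since $\E_0[\mathcal L_l\mid U]=1$, we have $\E_0\tilde{\mathcal L}\ge1-2\eps$. By Step 3, $\E_0\tilde{\mathcal L}^2\le e^{C\eps}(1+\chi)$. Therefore
\[
\E_0|\mathcal L-1|\le2\eps+\big(\E_0\tilde{\mathcal L}^2-1+4\eps\big)^{1/2}\le C\sqrt{\eps+\chi},
\]
which is \eqref{tv}.

\end{document}
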